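\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Unsolvability of Rota's classification problem]{Bilinear operator identities and the algorithmic unsolvability of Rota's classification problem}
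\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.-C. Rota asked for a classification of the identities that a linear operator on an associative algebra can satisfy, and he expected a complete solution. The classical operator identities are bilinear, and much of the work on his problem consists in finding normal forms for their free algebras. We show that computable normal forms need not exist. We first treat a class of bilinear identities for which the word problem is solvable. We then construct a single bilinear operator identity with integer coefficients whose free algebra on one generator has an unsolvable word problem over every field of characteristic zero. For this purpose we simulate a Minsky machine, using powers of the operator as counters and the associative law as the test for zero. It follows that no algorithm decides whether two operator identities are equivalent, even when one of them is fixed and bilinear.
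\end{abstract}

\subjclass[2020]{16W99, 16Z10, 08B20, 03D35}
\keywords{Rota's classification problem, operator identity, operated algebra, free object, word problem, Minsky machine}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a negative solution to the algorithmic form of Rota's classification problem. The obstruction is already present in one identity that is bilinear in two variables.

\subsection{History of Rota's classification problem}

Derivations, endomorphisms, Rota-Baxter operators and Reynolds operators are each defined by a bilinear identity. For instance, a {\bf Rota-Baxter operator} of weight $\lambda$ satisfies
$$P(x)P(y)=P(xP(y))+P(P(x)y)+\lambda P(xy).$$
With these examples in view, Rota~\cite{Ro} posed ``the problem of finding all possible algebraic identities that can be satisfied by a linear operator on an algebra''. He predicted that the classification is ``very probably completely solvable''. An early approach is due to Freeman~\cite{Fr}.

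Guo, Sit and Zhang~\cite{GSZ} placed the problem in the setting of free operated algebras and studied the identities of differential type. Those of Rota-Baxter type were treated in~\cite{ZGGS}. Gao and Guo~\cite{GG} then recast the general problem in terms of convergent rewriting systems and Gr\"obner-Shirshov bases, which provide normal forms in the free objects. More recently Bremner and Elgendy~\cite{BE} and Bremner~\cite{Br} classified homogeneous identities with few occurrences of the operator, and Gr\"obner-Shirshov bases for the new identities of~\cite{BE} were found in~\cite{WZG}. See~\cite{GGZ} for a survey.

These results concern identities of a prescribed shape or size. To our knowledge, no limit to the general program was known.

\subsection{Motivation of our approach}

Rota stated his problem informally. An effective classification should at least recognize when two identities define the same class of operators, and an effective construction of free objects should decide equality in them. We therefore take the following as the algorithmic form of the problem.

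\begin{question}\label{qu:rota}
Is there an algorithm that decides whether two operator identities on associative algebras are equivalent? Is there at least, for each fixed bilinear identity, an algorithm that decides which identities follow from it?
\end{question}

For ordinary polynomial identities in characteristic zero both answers are positive, since the multilinear polynomials of a given degree form a finite dimensional space. We prove that with an operator both answers are negative (Theorem~\ref{thm:main} and Corollary~\ref{co:rota}).

Undecidable equational theories are known elsewhere, for example for semigroups~\cite{Mu}, and Minsky machines are a standard source of undecidability in algebra~\cite{KS,Sa}. Closest to our method is the work of Umirbaev~\cite{Um} on ideal membership in differential polynomial algebras, where two derivations serve as the two counters of a machine. There the program is stored in the generators of an ideal. Here there is one operator, and the program has to be stored in one law that holds for all pairs of elements. This raises three difficulties.

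\begin{enumerate}
\item A bilinear identity remains true when extra copies of $P$ are applied to its inputs or its output, so it cannot test a counter for zero. Associativity can, since $P^k(xy)z$ may be rebracketed only when $k=0$.
\item The identity must act differently at different places of a word. We mark the places by eigenvalues of $P$ and assemble the identity by interpolation.
\item The generators of a free algebra are not eigenvectors. We produce generalized eigenvectors by using both products $xy$ and $yx$, in a way that leaves the computation undisturbed.
\end{enumerate}

\subsection{Outline of the paper}

In Section~\ref{sec:prel} we describe bilinear identities by polynomials in three variables. We solve the word problem for a class containing derivations, endomorphisms and Nijenhuis operators (Proposition~\ref{pp:monic}). We also give the source of eigenvectors (Lemma~\ref{lem:eigen}) and a passage to unitary algebras (Proposition~\ref{pp:unit}).

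In Section~\ref{sec:main} we attach a bilinear identity $\Theta$ and a model of $\Theta$ to a Minsky machine. We show that each step of the machine is a consequence of $\Theta$, and that the model separates inequivalent configurations. This leads to the main result, Theorem~\ref{thm:main}.

\smallskip
{\bf Convention.} The base field $\bfk$ has characteristic zero. Algebras are associative, and have no unit unless they are called unitary. Inputs to algorithms have rational coefficients.

\section{Bilinear operator identities}\label{sec:prel}

This section sets up the notation and proves three general facts about bilinear identities.

\subsection{Definitions and examples}

\begin{defn}
An {\bf operated algebra} is an algebra $B$ with a linear map $P:B\to B$. An {\bf operator identity} is an equation $\Theta=0$, where $\Theta$ is built from variables by linear combinations, products and $P$. An operated algebra satisfying it is a {\bf $\Theta$-algebra}. An identity {\bf follows from} $\Theta$ if it holds in every $\Theta$-algebra. Two identities are {\bf equivalent} if each follows from the other.
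\end{defn}

An expression in the generators is zero in a free $\Theta$-algebra exactly when it follows from $\Theta$. Deciding this is the {\bf word problem} of the free algebra.

We use a symbolic notation of the kind familiar for differential polynomials~\cite{GD}. For $F=\sum F_{abc}u^av^bw^c\in\QQ[u,v,w]$, put
$$F\br{x}{y}:=\sum F_{abc}P^c\big(P^a(x)P^b(y)\big),\qquad F^\sigma(u,v,w):=F(v,u,w).$$
A {\bf bilinear identity} is one of the form $F\br{x}{y}+G\br{y}{x}=0$. Applying $P$ to $x$, to $y$ and to the whole identity, we see that it implies
\begin{equation}\label{eq:mult}
(HF)\br{x}{y}+(H^\sigma G)\br{y}{x}=0\quad\text{for all }H\in\QQ[u,v,w].
\end{equation}
Similarly, if $U$ and $V$ are $P$-stable subspaces, then the polynomials $F$ with $F\br{U}{V}=0$ form an ideal.

\begin{exam}
Derivations, endomorphisms and Nijenhuis operators are defined by $F\br{x}{y}=0$ with $F=w-u-v$, $F=w-uv$ and $F=(w-u)(w-v)$ respectively. Rota-Baxter operators correspond to $F=uv-w(u+v+\lambda)$, and Reynolds operators to $F=uv-w(u+v-uv)$.
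\end{exam}

\subsection{Basic properties}

The first three polynomials in the example are monic in $w$. That alone is enough to solve the word problem.

\begin{prop}\label{pp:monic}
If $F\in\QQ[u,v,w]$ is monic in $w$, then there is an algorithm deciding which identities follow from $F\br{x}{y}=0$.
\end{prop}

\begin{proof}
By linearization it suffices to treat multilinear identities. The defining identities preserve the order of the variables, so we may fix that order.

For each bracketing $\tau$, viewed as a planar binary tree, take one polynomial variable for each edge, including the leaves and the root. Its exponent records the power of $P$ on that edge. Let $R_\tau$ be the quotient of this polynomial ring over $\QQ$ by the relations $F=0$, one at each vertex. Since $F$ is monic, $R_\tau$ is free of finite rank over the polynomial ring $R$ in the leaf variables.

The relevant component of the free algebra over $\QQ$ is $(\bigoplus_\tau R_\tau)/N$. Here $N$ is spanned by the elements $(\mu,-\mu)\in R_\tau\oplus R_{\tau'}$, where $\tau$ and $\tau'$ differ by one use of associativity and $\mu$ is a monomial in their common edges. Each common edge variable acts $R$-linearly on $R_\tau\oplus R_{\tau'}$. By the Cayley-Hamilton theorem, $N$ is thus generated over $R$ by an explicit finite set of these elements. Membership in $N$ is decidable by Gr\"obner bases~\cite[Chapter~15]{Ei}, and is not affected by extending the scalars to $\bfk$.
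\end{proof}

The identity that we construct will have the following special form.

\begin{lemma}\label{lem:eigen}
Let $\Phi\in\QQ[u,v,w]$, $\varphi\in\QQ[u,v]$ and $h\in\QQ[w]$. Put
\begin{equation}\label{eq:theta}
\Theta(x,y):=\Big(\Phi\big(\varphi^2+(1-\varphi)h\big)\Big)\br{x}{y}+\big(\Phi^\sigma\varphi\varphi^\sigma\big)\br{y}{x}
\end{equation}
and
$$\Delta(x,y):=D\br{x}{y}-D\br{y}{x},\quad\text{where } D:=\Phi\Phi^\sigma\varphi^\sigma(1-\varphi).$$
Then $h(P)\Delta(x,y)=0$ follows from $\Theta$.
\end{lemma}

\begin{proof}
Let $E:=\Phi\Phi^\sigma\varphi^2\varphi^\sigma$. Taking $H=\Phi^\sigma\varphi^\sigma$ in Eq.~\eqref{eq:mult} gives
$$(E+hD)\br{x}{y}+E\br{y}{x}=0.$$
Now exchange $x$ and $y$ and subtract.
\end{proof}

In~\cite{GSZ,GG,GGZ} algebras are unitary, and identities may contain constants such as $P(1)$. Our result will transfer to that setting as follows. In a unitary operated algebra $U$, put $d:=P(1)$ and $c:=P^2(1)$. Then $cUd$ is a subalgebra, with the operator $\hat P(z):=cP(z)d$. For an identity $f$, let $f^\sharp$ be obtained by replacing $P$ with $\hat P$ and each variable $x$ with $cxd$. If $f$ is bilinear, then $f^\sharp$ is again linear in each of its two variables.

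\begin{prop}\label{pp:unit}
An identity $f$ follows from $\Theta$ if and only if $f^\sharp$ follows from $\Theta^\sharp$ in unitary algebras.
\end{prop}

\begin{proof}
By definition, $U$ satisfies $f^\sharp$ exactly when $(cUd,\hat P)$ satisfies $f$. So it is enough to show that every operated algebra $(B,P_B)$ has the form $(cUd,\hat P)$.

Let $U$ consist of the $2\times2$ matrices over the unitization $\bfk\oplus B$ whose $(2,1)$-entry is in $B$. Choose a linear operator $P$ on $U$ with
$$P(1)=e_{11},\quad P(e_{11})=e_{12},\quad P(be_{11})=P_B(b)e_{21}\quad\text{for all } b\in B.$$
Then $cUd=e_{12}Ue_{11}=Be_{11}$ and $\hat P(be_{11})=P_B(b)e_{11}$.
\end{proof}

\section{A bilinear identity with unsolvable word problem}\label{sec:main}

In Section~\ref{ss:machine} we lay out a Minsky machine along a line segment. The identity and its model are defined in Section~\ref{ss:id}, and the main theorem is proved in Section~\ref{ss:sim}. The verification of the model is left to Section~\ref{ss:lemma}.

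\subsection{Minsky machines and intervals}\label{ss:machine}

A {\bf Minsky machine} has finitely many states and two counters with values in $\NN$. A {\bf configuration} is a triple $(r,k,l)$ consisting of a state and the two values. The final state has no instruction. Every other state $p$ has exactly one instruction, which refers to one counter and has one of two forms:
\begin{itemize}
\item add one to the counter and go to $q$;
\item if the counter is positive, subtract one and go to $q$; otherwise go to $q'$.
\end{itemize}

\begin{theorem}[Minsky~{\cite[Chapter~14]{Mi}}; see also~\cite{Sa}]\label{thm:minsky}
For every recursively enumerable set $X\subseteq\NN$ there is a Minsky machine, with a state $r_1$ and final state $r_0$, that passes from $(r_1,2^m,0)$ to $(r_0,0,0)$ if and only if $m\in X$.
\end{theorem}

Fix such a machine. We rewrite its instructions as {\bf rules}, each involving an ordered pair of states $(p,q)$. For the first counter, a {\bf counting rule} declares $(p,k,l)\sim(q,k+1,l)$ for all $k,l$, and a {\bf testing rule} declares $(p,0,l)\sim(q,0,l)$ for all $l$. Rules for the second counter are analogous. An instruction of the first form gives the counting rule $(p,q)$. One of the second form gives the counting rule $(q,p)$ and the testing rule $(p,q')$.

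Let $\sim$ also denote the equivalence relation generated by the rules. Each configuration has at most one successor, and $(r_0,0,0)$ has none. So the set of configurations leading to $(r_0,0,0)$ is closed under steps in both directions. Hence
\begin{equation}\label{eq:halt}
(r_1,2^m,0)\sim(r_0,0,0)\iff m\in X.
\end{equation}

Let $n$ be $10$ plus the total number of states and rules. Label with the integers $6,\ldots,n-5$, in this order, the rules of the second counter, the states, and the rules of the first counter. We identify each state or rule with its number.

\begin{defn}
An {\bf interval} is a segment $[i,j]$ with $0\le i<j\le n$ and $i,j\in\frac12\ZZ$. A pair $(I,J)$ is {\bf adjacent} if $I$ ends where $J$ begins, and its union is then denoted by $IJ$.
\begin{enumerate}
\item The {\bf counter intervals} are $C:=[0,3]$ and $C':=[n-3,n]$. Every other interval is a {\bf type}.
\item The {\bf blocks} are $Z_r:=[r-1,r]$ for $1\le r\le n$. Each has a first half $\eta_r$ and a second half $\theta_r$.
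\item A type {\bf follows $C$} if it begins at $3$, and {\bf precedes $C'$} if it ends at $n-3$. It is {\bf outer} if it has $3$ or $n-3$ in its interior.
\item An adjacent pair of types $(I,J)$ is {\bf regular} if all endpoints are integers, $IJ$ is a type, $J$ does not follow $C$, and $I$ does not precede $C'$.
\end{enumerate}
\end{defn}

Everything below is symmetric under the {\bf reflection} $i\mapsto n-i$, which reverses products and exchanges $u$ with $v$ and the first counter with the second. Define two sets of types by
\begin{align*}
\calL&:=\{[3,5]\}\cup\{[3,s]\mid s\text{ a rule of the first counter}\},\\
\calR&:=\{[n-5,n-3]\}\cup\{[s-1,n-3]\mid s\text{ a rule of the second counter}\}.
\end{align*}
We will often use the following observation.
\begin{equation}\label{eq:disj}
\text{No member of $\calL\cup\calR$ is outer or a block, and no block is outer.}
\end{equation}

Some types $I$ receive a state $\ell(I)$ as a {\bf label}. For every state $r$, put $\ell(Z_r):=r$. For a rule $s$ of the first counter with states $(p,q)$, and every state $r$, put
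$$\ell[0,s]:=p,\qquad \ell[1,s]:=\ell[3,s]:=q,\qquad \ell[r-1,s]:=r.$$
For a rule $s$ of the second counter with states $(p,q)$, and every state $r$, put
$$\ell[s-1,n]:=p,\qquad \ell[s-1,n-1]:=\ell[s-1,n-3]:=q,\qquad \ell[s-1,r]:=r.$$
By the order of the numbering, no type is labeled twice and $Z_{\ell(I)}\subseteq I$.

\subsection{Construction of the identity and of its model}\label{ss:id}

Choose distinct integers $\lambda_I$, one for each type $I$, and put
$$g(T):=\prod_{I\text{ a type}}(T-\lambda_I)^2,\qquad h(w):=\prod_{r=1}^n(w-\lambda_{Z_r})^2.$$
By the Chinese remainder theorem there are $\pi_I\in\QQ[T]$ with
$$\pi_I\equiv1\bmod (T-\lambda_I)^2,\qquad \pi_I\equiv0\bmod (T-\lambda_J)^2\ \text{ for }J\ne I.$$
We now define $\Phi$ and $\varphi$ in three steps.

\smallskip
\noindent{\bf Step 1.} For an outer type $K$, put $f_K:=(w-\lambda_K)^2$, with two exceptions. If $K=[0,s]$ for a counting rule $s$ of the first counter, put
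$$f_K:=w-\lambda_K-g(u)\pi_J(v)(v-\lambda_J),\quad\text{where } J=[3,s].$$
If $K=[s-1,n]$ for a counting rule $s$ of the second counter, put
$$f_K:=w-\lambda_K-g(v)\pi_I(u)(u-\lambda_I),\quad\text{where } I=[s-1,n-3].$$
Let $\Phi_0$ be the product of all the $f_K$.

\smallskip
\noindent{\bf Step 2.} For types $I$ and $J$, let $O(I,J)$ be the set consisting of $IJ$ if $(I,J)$ is adjacent, of $CJ$ if $J$ follows $C$, and of $IC'$ if $I$ precedes $C'$. For $I\notin\calR$ and $J\notin\calL$, define $\Phi_{I,J}$ as follows.
\begin{itemize}
\item[(P1)] If $(I,J)$ is adjacent and $IJ$ is a counter interval, then $\Phi_{I,J}:=0$.
\item[(P2)] If $(I,J)=(\eta_r,\theta_r)$, then $\Phi_{I,J}:=1$.
\item[(P3)] If $(I,J)$ is regular and $\ell(IJ)=\ell(J)$, or if $(I,J)=([0,1],[1,s])$ for a testing rule $s$ of the first counter, then
$$\Phi_{I,J}:=(w-\lambda_{IJ})-(v-\lambda_J).$$
\item[(P4)] If $(I,J)$ is regular and $\ell(IJ)=\ell(I)$, or if $(I,J)=([s-1,n-1],[n-1,n])$ for a testing rule $s$ of the second counter, then
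$$\Phi_{I,J}:=(w-\lambda_{IJ})-(u-\lambda_I).$$
\item[(P5)] Otherwise $\Phi_{I,J}:=\prod_{K\in O(I,J)}(w-\lambda_K)^2$.
\end{itemize}
An equality of labels is understood to require that both exist. The pairs in (P3) and (P4) are all regular. These two cases are disjoint, because a block cannot lie in both $I$ and $J$, and $Z_1,Z_n$ have no label.

\smallskip
\noindent{\bf Step 3.} Let $\calS$ consist of the regular pairs and the reversed pairs of halves $(\theta_r,\eta_r)$. Put
\begin{align*}
\Phi&:=\Phi_0+\sum_{I\notin\calR,\ J\notin\calL}\pi_I(u)\pi_J(v)\,(\Phi_{I,J}-\Phi_0),\\
\varphi&:=\sum_{(I,J)\in\calS}\pi_I(u)\pi_J(v).
\end{align*}
From now on, $\Theta$ and $\Delta$ are the expressions of Lemma~\ref{lem:eigen} for these $\Phi$, $\varphi$ and $h$.

Write $\fru_I:=(u-\lambda_I)^2$ and $\frv_J:=(v-\lambda_J)^2$.

\begin{lemma}\label{lem:cong}
Let $I$ and $J$ be types.
\begin{enumerate}
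\item Modulo $(\fru_I,\frv_J)$, we have $\varphi\equiv1$ if $(I,J)\in\calS$, and $\varphi\equiv0$ otherwise. If $I\notin\calR$ and $J\notin\calL$, then also $\Phi\equiv\Phi_{I,J}$.
\item If $J\in\calL$, then $\Phi\equiv\Phi_0$ and $\varphi\equiv0$ modulo $\frv_J$. The same holds modulo $\fru_I$ if $I\in\calR$.
\item We have $\varphi\varphi^\sigma\equiv0$ modulo $(\fru_I,\frv_J)$. This congruence holds modulo $\frv_J$ alone if $J$ follows $C$, and modulo $\fru_I$ alone if $I$ precedes $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b) follow from the choice of the $\pi_I$, since a member of $\calL$ is never second in a pair of $\calS$, and a member of $\calR$ is never first.

The first claim of (c) holds because $\calS$ never contains both a pair and its reverse. Modulo $\frv_J$, the product $\varphi\varphi^\sigma$ vanishes unless $J$ is second in some pair of $\calS$ and first in another. If $J$ follows $C$, it can be second only when $J=\eta_4$, and $\eta_4$ is never first. The last claim follows by reflection.
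\end{proof}

We next construct the model. Take commuting variables $t$, $t'$ and $e_r$, one $e_r$ for each state, subject to $e_re_{r'}=0$ for all $r,r'$. For an interval $I$, let $V_I$ be the unitary subalgebra generated by $t$ if $C\subseteq I$, by $t'$ if $C'\subseteq I$, and by the $e_r$ with $Z_r\subseteq I$.

Let $N_I\subseteq V_I$ be spanned by the following elements. For each rule $s$ of the first counter with states $(p,q)$ and $[0,s]\subseteq I$, take
\begin{equation}\label{eq:rel}
\begin{aligned}
&f\cdot(e_p-g(t)e_q),&&f\in\bfk[t,t']\cap V_I,&&\text{if $s$ is a counting rule},\\
&f\cdot(e_p-e_q),&&f\in\bfk[t']\cap V_I,&&\text{if $s$ is a testing rule}.
\end{aligned}
\end{equation}
For each rule $s$ of the second counter with $[s-1,n]\subseteq I$, take the same elements with $t$ and $t'$ exchanged.

If $(I,J)$ is adjacent, then $I$ does not end at $n$ and $J$ does not begin at $0$. So $N_I$ involves only rules of the first counter, and $t\notin V_J$. Hence $N_IV_J\subseteq N_{IJ}$, and by reflection $V_IN_J\subseteq N_{IJ}$. We thus obtain an associative algebra
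$$A:=\bigoplus_I A_I,\qquad A_I:=V_I/N_I,$$
in which $A_I\times A_J\to A_{IJ}$ is induced by multiplication for adjacent $(I,J)$, and all other products are zero.

Let $P$ act on $A_C$ as multiplication by $t$, and on $A_{C'}$ as multiplication by $t'$. For a type $I$, let it act on $A_I$ as multiplication by $\lambda_I+e_{\ell(I)}$, where the second term is omitted if $I$ has no label. This is well defined because $e_rN_I=0$.

\begin{lemma}\label{lem:model}
The operated algebra $(A,P)$ is a $\Theta$-algebra.
\end{lemma}

This lemma is proved in Section~\ref{ss:lemma}.

\subsection{Simulation of the machine}\label{ss:sim}

Let $B$ be any $\Theta$-algebra. For a type $I$, write
$$\delta_I:=P-\lambda_I\,\mathrm{id},\qquad B_I:=\ker\delta_I^2,$$
and abbreviate $\pi_I(P)$ to $\pi_I$. The sum of the spaces $B_I$ is direct, and on this sum $\pi_I$ is the projection to $B_I$.

\begin{lemma}\label{lem:prod}
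Let $I$ and $J$ be types, and let $y\in B_J$.
\begin{enumerate}
\item If $(I,J)$ is regular and $x\in B_I$, then $\Phi_{I,J}\br{x}{y}=0$ and $xy\in B_{IJ}$.
\item Suppose that $I\notin\calR$, $J\notin\calL$ and $(I,J)$ is not as in {\rm(P1)}. If $x\in B_I$, then $\pi_K(xy)=0$ for every type $K$ that is neither a block nor in $O(I,J)$.
\item If $J\in\calL$ and $x\in B$ is arbitrary, then $xy$ lies in the sum of the $B_K$ with $K$ outer or a block.
\item If $J=[3,s]$ for a counting rule $s$ of the first counter, and $K=[0,s]$, then
$$\delta_K\pi_K(xy)=\pi_K\big(g(P)(x)\,\delta_J(y)\big)\quad\text{for all } x\in B.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), the second term of $\Theta(x,y)$ vanishes by Lemma~\ref{lem:cong}(c). By Lemma~\ref{lem:cong}(a), the first term is $\Phi_{I,J}\br{x}{y}$ if $(I,J)\in\calS$, and is $(h\Phi_{I,J})\br{x}{y}$ otherwise.

(a). The first claim has just been shown. In case (P5) it says that $\delta_{IJ}^2(xy)=0$. In case (P3) it says that $\delta_{IJ}(xy)=x\delta_J(y)$, and using it twice gives $\delta_{IJ}^2(xy)=0$. Case (P4) is symmetric.

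(b). For a regular pair this follows from (a). Otherwise we are in case (P2) or (P5). Then $h\Phi_{I,J}$ is a product of factors $(w-\lambda_{K'})^2$ for distinct types $K'$, each a block or in $O(I,J)$. It therefore divides $\pi_K(w)$.

(c). By Lemma~\ref{lem:cong}(b), we have $\varphi\equiv0$ modulo $\frv_J$, and so $\varphi^\sigma\equiv0$ modulo $\fru_J$. Thus $\Theta(x,y)=0$ reads
\begin{equation}\label{eq:slice}
(h\Phi_0)\br{x}{y}=0.
\end{equation}
Modulo $\frv_J$, we have $g(v)\equiv0$ and $\pi_{J'}(v)\equiv0$ for $J'\ne J$. So each $f_K$ becomes $w-\lambda_K$ or its square, with one exception. For $J$ and $K$ as in (d), we have
$$f_K\equiv(w-\lambda_K)-g(u)(v-\lambda_J).$$
The product of this with $(w-\lambda_K)+g(u)(v-\lambda_J)$ is congruent to $(w-\lambda_K)^2$. Hence in all cases $xy$ is annihilated by $h(P)\prod_{K\text{ outer}}\delta_K^2$.

(d). By (c), the element
$$f_K\br{x}{y}=\delta_K(xy)-g(P)(x)\,\delta_J(y)$$
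lies in the sum of the spaces $B_{K'}$. By Eq.~\eqref{eq:slice}, it is annihilated by a polynomial in $P$ that does not vanish at $\lambda_K$. So its component in $B_K$ is zero.
\end{proof}

Every pair $([i,j],[j,j'])$ with integers $0\le i<j<j'\le n-5$ and $j\ge4$ is regular. We will apply Lemma~\ref{lem:prod}(a) to such pairs without further comment.

Take $2n$ variables $x_1,y_1,\ldots,x_n,y_n$, and define the terms
$$z_r:=\pi_{Z_r}\Delta(x_r,y_r),\qquad 1\le r\le n.$$
The polynomial $(w-\lambda_{Z_r})^2\pi_{Z_r}(w)$ is divisible by $h$. So Lemma~\ref{lem:eigen} shows that $z_r\in B_{Z_r}$, whatever values in $B$ the variables take. Define further
\begin{align*}
\Lambda_k&:=\pi_{[0,5]}\big(g(P)^k(z_1z_2z_3)\,z_4z_5\big),\\
\Gamma_l&:=\pi_{[n-5,n]}\big(z_{n-4}z_{n-3}\,g(P)^l(z_{n-2}z_{n-1}z_n)\big).
\end{align*}
Since $z_4z_5\in B_{[3,5]}$, Lemma~\ref{lem:prod}(c) gives $\Lambda_k\in B_{[0,5]}$. To a configuration $(r,k,l)$ we attach the multilinear term
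\begin{equation}\label{eq:W}
W(r,k,l):=\Lambda_k\,z_6\cdots z_{r-1}\,\delta_{Z_r}(z_r)\,z_{r+1}\cdots z_{n-5}\,\Gamma_l.
\end{equation}
So the counters are stored as powers of $g(P)$, and the state as the position of one extra operator.

For a rule $s$ of the first counter and a state $r$, put
$$M:=z_6\cdots z_s,\qquad M_r:=z_6\cdots z_{r-1}\,\delta_{Z_r}(z_r)\,z_{r+1}\cdots z_s.$$
Both lie in $B_{[5,s]}$.

\begin{lemma}\label{lem:move}
With this notation, the following hold.
\begin{enumerate}
\item If $i\in\{0,1,3\}$, $\xi\in B_{[i,5]}$ and $r=\ell[i,s]$, then $\delta_{[i,s]}(\xi M)=\xi M_r$.
\item If $x\in B$, $y\in B_{[3,5]}$ and $y'\in B_{[5,s]}$, then $\pi_{[0,s]}(xyy')=\pi_{[0,5]}(xy)\,y'$.
\item There is $\Lambda'\in B_{[1,5]}$ with $\Lambda_0=z_1\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The pair $([i,r-1],[r-1,s])$ falls under (P3), and the pair $(Z_r,[r,s])$ under (P4). Therefore
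$$\delta_{[i,s]}(\xi M)=\xi z_6\cdots z_{r-1}\,\delta_{[r-1,s]}(z_r\cdots z_s)=\xi M_r.$$

(b). By Lemma~\ref{lem:prod}(c), we have $xy=\sum_K\xi_K$ with $\xi_K\in B_K$ and $K$ outer or a block. By~\eqref{eq:disj}, no such $K$ is in $\calR$. Also $[5,s]$ is not in $\calL$ and is not contained in a counter interval. So Lemma~\ref{lem:prod}(b) applies to each pair $(K,[5,s])$. The type $[0,s]$ belongs to $O(K,[5,s])$ only for $K=[0,5]$. For this $K$ we have $\xi_Ky'\in B_{[0,s]}$, and the formula follows.

(c). By Lemma~\ref{lem:prod}(c), we have $(z_2z_3)(z_4z_5)=\sum_K\xi_K$ with $K$ outer or a block. No such $K$ is in $\calL$, and none equals $[1,3]$. So Lemma~\ref{lem:prod}(b) applies to each pair $(Z_1,K)$. The type $[0,5]$ belongs to $O(Z_1,K)$ only for $K=[1,5]$ and for $K=[3,5]$, and the latter is excluded since it is in $\calL$. The pair $(Z_1,[1,5])$ is regular. By associativity we obtain $\Lambda_0=z_1\xi_{[1,5]}$.
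\end{proof}

\begin{prop}\label{pp:sim}
The identity $W(r,k,l)=W(r',k',l')$ follows from $\Theta$ if and only if $(r,k,l)\sim(r',k',l')$.
\end{prop}

\begin{proof}
For the ``if'' part it suffices to treat one rule $s$, with states $(p,q)$. By reflection we may assume that it belongs to the first counter. We work in an arbitrary $\Theta$-algebra $B$.

\smallskip
\noindent{\bf Case 1.} $s$ is a counting rule. Put $K=[0,s]$, $J=[3,s]$, $x=g(P)^k(z_1z_2z_3)$ and $y=z_4z_5$. Then $yM\in B_J$, and
\begin{align*}
\Lambda_kM_p&=\delta_K(\Lambda_kM)&&\text{(by Lemma~\ref{lem:move}(a))}\\
&=\delta_K\pi_K(x\cdot yM)&&\text{(by Lemma~\ref{lem:move}(b))}\\
&=\pi_K\big(g(P)(x)\,\delta_J(yM)\big)&&\text{(by Lemma~\ref{lem:prod}(d))}\\
&=\pi_K\big(g(P)(x)\,yM_q\big)&&\text{(by Lemma~\ref{lem:move}(a))}\\
&=\Lambda_{k+1}M_q&&\text{(by Lemma~\ref{lem:move}(b))}.
\end{align*}

\noindent{\bf Case 2.} $s$ is a testing rule. The pair $([0,1],[1,s])$ falls under (P3), and $\Lambda'M\in B_{[1,s]}$. Hence
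\begin{align*}
\Lambda_0M_p&=\delta_{[0,s]}(z_1\cdot\Lambda'M)&&\text{(by Lemma~\ref{lem:move}(a) and (c))}\\
&=z_1\,\delta_{[1,s]}(\Lambda'M)&&\text{(by Lemma~\ref{lem:prod}(a))}\\
&=\Lambda_0M_q&&\text{(by Lemma~\ref{lem:move}(a) and (c))}.
\end{align*}
Multiplying on the right by $z_{s+1}\cdots z_{n-5}\Gamma_l$ gives $W(p,k,l)=W(q,k+1,l)$ in Case~1, and $W(p,0,l)=W(q,0,l)$ in Case~2.

\smallskip
For the ``only if'' part we evaluate in $A$, which is allowed by Lemma~\ref{lem:model}. Send $x_r$ to $1\in A_{\eta_r}$ and $y_r$ to $1\in A_{\theta_r}$. Then $y_rx_r=0$, and $x_ry_r=1\in A_{Z_r}$. At $(u,v)=(\lambda_{\eta_r},\lambda_{\theta_r})$, Lemma~\ref{lem:cong}(a) gives
$$\varphi=0,\qquad\varphi^\sigma=1,\qquad\Phi=1,\qquad\Phi^\sigma=\Phi_{\theta_r,\eta_r}.$$
The last polynomial is given by (P5) and does not vanish at $w=\lambda_{Z_r}$. So $z_r$ takes the value $c_r+c_r'e_r\in A_{Z_r}$ with $c_r\ne0$, where the second term is present only if $r$ is a state. Since all products of two of the $e_r$ are zero, $W(r,k,l)$ takes the value
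$$c_1\cdots c_n\;g(t)^kg(t')^le_r\in A_{[0,n]}.$$

It remains to separate these values. The elements $t^it'^jg(t)^kg(t')^l$ with $0\le i,j<\deg g$ and $k,l\ge0$ form a basis of $\bfk[t,t']$. Given a class $\mathfrak c$ of $\sim$, let $\chi$ be the linear form on $V_{[0,n]}$ that vanishes on $\bfk[t,t']$ and satisfies
$$\chi\big(t^it'^jg(t)^kg(t')^le_r\big)=\begin{cases}1,& i=j=0\text{ and }(r,k,l)\in\mathfrak c,\\ 0,&\text{otherwise.}\end{cases}$$
By the definition of $\sim$, the form $\chi$ vanishes on the elements in Eq.~\eqref{eq:rel} and on their reflections. So it descends to $A_{[0,n]}$, and inequivalent configurations have different values.
\end{proof}

We are now ready to answer the second part of Question~\ref{qu:rota}.

\begin{theorem}\label{thm:main}
There are polynomials $F,G\in\ZZ[u,v,w]$ such that, over every field of characteristic zero, the bilinear operator identity
$$\Theta(x,y)=F\br{x}{y}+G\br{y}{x}=0$$
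has the following properties.
\begin{enumerate}
\item No algorithm decides whether a multilinear identity in a certain fixed number of variables follows from $\Theta$.
\item The free $\Theta$-algebra on one generator has an unsolvable word problem.
\item The free unitary $\Theta^\sharp$-algebra on one generator has an unsolvable word problem.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the construction to a machine from Theorem~\ref{thm:minsky} with $X$ not recursive, and clear the denominators of $\Theta$. The expression
$$W_m:=W(r_1,2^m,0)-W(r_0,0,0)$$
is multilinear in $2n$ variables and is computable from $m$. By Proposition~\ref{pp:sim} and Eq.~\eqref{eq:halt}, it follows from $\Theta$ exactly when $m\in X$. This proves (a).

For (b), substitute $\pi_{\eta_r}(x)$ for $x_r$ and $\pi_{\theta_r}(x)$ for $y_r$ in $W_m$. If $m\in X$, the result follows from $\Theta$. If $m\notin X$, let $x$ be the sum of the elements $1\in A_I$ over all halves of blocks $I$. This reproduces the evaluation in the proof of Proposition~\ref{pp:sim}, so the result is nonzero in $A$.

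Item (c) follows from (b) and Proposition~\ref{pp:unit}.
\end{proof}

In particular, no rewriting system or Gr\"obner-Shirshov basis for $\Theta$ can have computable normal forms. The first part of Question~\ref{qu:rota} is answered as well.

\begin{coro}\label{co:rota}
Let $\Theta$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item No algorithm decides whether a given operator identity is equivalent to $\Theta$. The same holds for $\Theta^\sharp$ in unitary algebras.
\item Some identity holds in every finite dimensional $\Theta$-algebra but does not follow from $\Theta$.
\end{enumerate}
\end{coro}

\begin{proof}
(a). Write $\Theta$ and $W_m$ in disjoint sets of variables. Setting either set equal to zero shows that the identity $\Theta+W_m=0$ is equivalent to the pair $\Theta=0$, $W_m=0$. So it is equivalent to $\Theta$ exactly when $m\in X$. By Proposition~\ref{pp:unit}, the same argument applies to $\Theta^\sharp+W_m^\sharp$.

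(b). We follow the argument of McKinsey~\cite{Mc}. For fixed $d$ and $m$, the existence of a $d$-dimensional $\Theta$-algebra over $\overline{\QQ}$ violating $W_m$ is expressed by finitely many polynomial equations and inequations over $\QQ$. It is therefore decidable. So the set of those $m$ for which $W_m$ fails in some finite dimension is recursively enumerable, and it is disjoint from $X$. As $X$ is not recursive, some $m\notin X$ lies outside this set. By the Nullstellensatz, this $W_m$ holds in all finite dimensional $\Theta$-algebras over $\bfk$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:model}}\label{ss:lemma}

Each $A_I$ is $P$-stable, and only adjacent summands have nonzero products. Fix an adjacent pair of intervals $(I,J)$, and let $\mathfrak a$ be the ideal of all $H$ with $H\br{A_I}{A_J}=0$. By Eq.~\eqref{eq:theta}, it suffices to prove that
\begin{equation}\label{eq:goal}
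\varphi\varphi^\sigma\in\mathfrak a\qquad\text{and}\qquad\Phi\big(\varphi^2+(1-\varphi)h\big)\in\mathfrak a.
\end{equation}
The ideal $\mathfrak a$ contains $\fru_I$ if $I$ is a type, $\frv_J$ if $J$ is a type, and $(w-\lambda_{IJ})^2$ if $IJ$ is a type.

There are three possibilities: $I$ and $J$ are both types, or $I=C$ and $J$ follows $C$, or $J=C'$ and $I$ precedes $C'$. In each of them, the first claim of Eq.~\eqref{eq:goal} follows from Lemma~\ref{lem:cong}(c). For the second claim we distinguish two cases.

\smallskip
\noindent{\bf Case 1.} $I$ and $J$ are types, $I\notin\calR$ and $J\notin\calL$. Then $\Phi\equiv\Phi_{I,J}$ modulo $\mathfrak a$.

In case (P2) we have $\varphi\in\mathfrak a$ and $h\in\mathfrak a$, which gives the claim. In the other cases we show that $\Phi_{I,J}\in\mathfrak a$. This is clear for (P1). In case (P5), the polynomial $\Phi_{I,J}$ is divisible by $(w-\lambda_{IJ})^2$.

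In case (P3), for $x\in A_I$ and $y\in A_J$, we have
$$\Phi_{I,J}\br{x}{y}=(e_{\ell(IJ)}-e_{\ell(J)})\,xy.$$
This is zero if the two labels agree. Otherwise $(I,J)=([0,1],[1,s])$ for a testing rule $s$ with states $(p,q)$. Neither $V_I$ nor $V_J$ contains $t$ or $t'$. So the right hand side is represented by a scalar multiple of $e_p-e_q$, which lies in $N_{[0,s]}$. Case (P4) follows by reflection.

\smallskip
\noindent{\bf Case 2.} $I=C$, or $J\in\calL$, or $J=C'$, or $I\in\calR$. By reflection we may assume that $I=C$ or $J\in\calL$. Then $J$ is a type following $C$, and $K:=IJ$ is outer. We show that $\Phi\in\mathfrak a$.

First we check that $f_K\in\mathfrak a$. This is clear if $f_K=(w-\lambda_K)^2$. Since $K$ begins before $3$, the only other possibility is $K=[0,s]$ for a counting rule $s$ of the first counter, with states $(p,q)$. Then $I=C$ and $J=[3,s]$. For $x\in A_C$ and $y\in A_J$, Eq.~\eqref{eq:rel} gives
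$$f_K\br{x}{y}=(e_p-g(t)e_q)\,xy=0.$$
Thus $\Phi_0\in\mathfrak a$.

If $J\in\calL$, then $\Phi\equiv\Phi_0$ modulo $\frv_J$ by Lemma~\ref{lem:cong}(b), and we are done. Otherwise $I=C$. Modulo $\frv_J$, the polynomial $\Phi$ then lies in the ideal generated by $\Phi_0$ and the $\Phi_{I',J}$ with $I'\notin\calR$. As $J$ follows $C$, no pair $(I',J)$ is regular, and $J$ is neither a second half of a block nor contained in a counter interval. So each $\Phi_{I',J}$ is given by (P5), and is divisible by $(w-\lambda_{CJ})^2\in\mathfrak a$. Hence $\Phi\in\mathfrak a$.

This establishes Eq.~\eqref{eq:goal}, and with it Lemma~\ref{lem:model}. \qed

\end{document}
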